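\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\reg}{\mathcal{O}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\tens}{\otimes}

\begin{document}

\title{Abelian varieties and integral Schur-finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
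We study Schur-finiteness of Chow motives without passing to rational
coefficients. We prove that in characteristic zero the integral motive of every
abelian variety of dimension at most four is Schur-finite, and that in dimension
$g\geq5$ it suffices to invert $(g-3)!$. Over any field, no denominators are needed
for curves, for Jacobians of pointed curves, or for abelian surfaces. The proof
goes through an integral form of Bloch's theorem on Pontryagin products of
zero-cycles. We end with a Schur-finite integral motive which is not a summand of
a sum of motives of products of curves.
\end{abstract}

An object $X$ of a $\Q$-linear tensor category is Schur-finite, in the sense of
Deligne \cite{del}, exactly when the permutations of some $X^{\tens n}$ satisfy a
non-trivial linear relation. Over $\Z$ one asks for a relation whose coefficients
have no common factor. Such a relation survives reduction modulo every prime, so
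this condition is not a formal consequence of the rational one. Schur-finiteness
beyond rational coefficients has recently been studied in \cite{isf}, in
connection with Balmer's nerves-of-steel conjecture; see \cite{hyslop} for related
work in the rational case. The problem is then to decide which integral motives
have this property.

With rational coefficients, the motives of curves and abelian varieties are
finite-dimensional by the work of Shermenev, K\"unnemann and Kimura (see
\cite{kun} and \cite{kim}). For an abelian variety one uses either the Fourier
transform on Chow groups or an isogeny with a factor of a Jacobian, and both
introduce denominators. Fourier duality in dimension $g$ over a field is
available, under mild hypotheses, after inverting $(2g+1)!$ (see \cite{six}); for
\'etale motives see \cite{kahn}. The second method cannot work integrally, because
a very general principally polarized abelian fourfold is not a direct factor of a
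product of Jacobians \cite{egs}. Bloch's theorem \cite{bloch}, that long
Pontryagin products of zero-cycles of degree zero vanish, has the same defect: over
a general field it holds only up to torsion (see also \cite{gaz}).

Our main result is Theorem \ref{main}. It says that the motive of a torsor under
a $g$-dimensional abelian variety is Schur-finite at every prime $p\geq g$, and at
every prime $p\geq g-2$ other than the characteristic. In characteristic zero
this settles the problem for all abelian varieties of dimension at most four. It
does not settle it in every dimension. For a general abelian variety of dimension
$g\geq 5$ the primes $p\leq g-3$ remain open, and so does the characteristic
when it is less than $g$.

The first half of the paper is formal. We show by a counting argument that a
commutative and cocommutative bialgebra with nilpotent augmentation ideal is
Schur-finite. In the second half we prove the required nilpotence for abelian
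varieties over arbitrary fields, by comparing zero-cycles with $K$-theory and
with \'etale cohomology, and apply it to Chow motives and to Voevodsky's category.

\section{Relations among permutations}

Throughout, $\Lambda$ is a subring of $\Q$. A \textbf{tensor category} is an
additive $\Lambda$-linear symmetric monoidal category with $\Lambda$-bilinear
tensor product. For an object $X$ we write $J_n(X)$ and $E_n(X)$ for the kernel and
the image of
\[ \Lambda[\Sigma_n]\longrightarrow \End(X^{\tens n}).\]
The inclusion $\Sigma_n\subset\Sigma_{n+1}$ takes $J_n(X)$ into $J_{n+1}(X)$.

\begin{dfn}
An object $X$ is \textbf{Schur-finite} if some $J_n(X)$ contains an element in
which the identity permutation has coefficient $1$.
\end{dfn}

Since $J_n(X)$ is an ideal, any coefficient of one of its elements can be moved to
the identity. The coefficients of the elements of $\bigcup_n J_n(X)$ therefore
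form an ideal of $\Lambda$. Hence $X$ is Schur-finite if and only if, for every
maximal ideal $\mathfrak m$ of $\Lambda$, some $J_n(X)$ has non-zero image in
$(\Lambda/\mathfrak m)[\Sigma_n]$. For $\Lambda=\Q$ this is Deligne's notion.

The first part of the next lemma is the argument of Latyshev \cite{lat}.

\begin{lem}\label{growth}
Let $X$ be an object of a tensor category.
\begin{enumerate}
\item If $X$ is Schur-finite, there is a constant $C$ such that the
$\Lambda$-module $E_n(X)$ is generated by at most $C^n$ elements for every $n$.
\item If, for some $n$, the module $E_n(X)$ lies in a submodule of
$\End(X^{\tens n})$ generated by fewer than $n!$ elements, then $X$ is
Schur-finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a relation in $J_m(X)$ with coefficient $1$ at the identity, and write
permutations as words. If a word has an increasing subsequence of length $m$, the
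relation applied at those $m$ positions expresses it in terms of
lexicographically larger words. So $E_n(X)$ is spanned by the words with no such
subsequence. Each of these is a union of fewer than $m$ decreasing subsequences.
It is determined by recording the subsequence to which each position and each
value belongs. There are thus at most $m^{2n}$ of them.

(2) The action lifts to a linear map $\Lambda[\Sigma_n]\to\Lambda^c$ with $c<n!$.
As $\Lambda$ is a principal ideal domain, the kernel is a non-zero direct summand.
It therefore contains an element whose coefficients generate the unit ideal.
\end{proof}

\begin{cor}\label{perm}
Invertible objects are Schur-finite. The class of Schur-finite objects is stable
under direct summands, duals, tensor products, finite direct sums and linear
tensor functors.
\end{cor}

\begin{proof}
If $X$ is invertible, every transposition acts on $X^{\tens n}$ by the same
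element of $\End(\I)$, so $E_n(X)$ has two generators. Summands, duals and functors
are clear. Now let $C$ be a constant as in \ref{growth}(1) for both $X$ and $Y$.
Then $E_n(X\tens Y)$ lies in the image of $E_n(X)\tens E_n(Y)$, which has $C^{2n}$
generators. The object $(X\oplus Y)^{\tens n}$ is a sum of $2^n$ objects of the form
$X^{\tens a}\tens Y^{\tens(n-a)}$. Each matrix entry of a permutation is zero or is
given by an element of $\Sigma_a\times\Sigma_{n-a}$. So $E_n(X\oplus Y)$ lies in a
module with $(4C)^n$ generators. Apply \ref{growth}(2) with $n$ large.
\end{proof}

\section{Nilpotent bialgebras}

Let $H$ be a commutative and cocommutative bialgebra in a tensor category. Then
$H$ is a commutative monoid in the cartesian category of cocommutative coalgebras.
So every $a\times b$ matrix $M$ with entries in $\N$ defines a morphism
$[M]:H^{\tens b}\to H^{\tens a}$. Convolution makes $\Hom(H^{\tens b},H^{\tens a})$ a
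commutative ring with unit $1=[0]$, and
\[ [MM']=[M]\circ[M'],\qquad [M+M']=[M]*[M'].\]
Permutation matrices give the usual action of the symmetric group.

\begin{dfn}
For $S\subseteq\{1,\ldots,N\}$ let $e_S$ be the row vector with entries $1$ on $S$
and $0$ elsewhere. Put
\[ \pi_N=\sum_S(-1)^{N-|S|}[e_S]\ :\ H^{\tens N}\longrightarrow H.\]
This is the $N$-fold product, preceded by the projection of each factor onto the
augmentation ideal. We call $H$ \textbf{nilpotent} if $\pi_N=0$ for some $N$.
\end{dfn}

\begin{thm}\label{bialg}
Every nilpotent commutative and cocommutative bialgebra is Schur-finite.
\end{thm}

\begin{proof}
Suppose that $\pi_N=0$, with $N\geq2$, and fix $n$. Let $v$ be a column vector and
$\xi_1,\ldots,\xi_N$ row vectors in $\N^n$, and let $\Xi$ be the matrix with rows
$\xi_b$. The equality $[v]\circ\pi_N\circ[\Xi]=0$ reads
\begin{equation}\label{rankone}
\prod_{b=1}^N\bigl([v\xi_b]-1\bigr)=0
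\end{equation}
in the convolution ring $\End(H^{\tens n})$. Let $U_{ij}$ be the matrix units and
put $z_{ij}=[U_{ij}]-1$. The subalgebra $R$ generated by the $z_{ij}$ contains
every $[M]$, and so it contains $E_n(H)$. We will bound the number of generators
of $R$ as a $\Lambda$-module.

Taking basis vectors for $v$ and the $\xi_b$ in (\ref{rankone}), we see that every
monomial of degree $N$ in the variables of a single row vanishes. In particular,
all monomials of degree greater than $n(N-1)$ vanish.

Next fix rows $i_1<\cdots<i_N$ and columns $j_1<\cdots<j_N$, and write $y_{ab}$ for
$z_{i_aj_b}$. Let $\xi_b$ be the $j_b$-th basis vector. For a subset $T$ of
$\{1,\ldots,N\}$, let $v$ be the sum of the $i_a$-th basis vectors for $a\in T$. Then
(\ref{rankone}) becomes
\[ \prod_{b=1}^N\Bigl(\prod_{a\in T}(1+y_{ab})-1\Bigr)=0.\]
The left side is the sum of the monomials $y^B$, where $B$ runs over the
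$N\times N$ matrices of zeros and ones which have no zero column and whose
non-zero rows lie in $T$. By inclusion--exclusion on $T$, the sum of the $y^B$ over
the matrices with no zero row and no zero column also vanishes. That is,
\begin{equation}\label{permanent}
\sum_{\sigma\in\Sigma_N}y_{1\sigma(1)}\cdots y_{N\sigma(N)}
+(\text{terms of degree}>N)=0.
\end{equation}

Order the monomials of each degree lexicographically, with
$z_{11}>z_{12}>\cdots>z_{21}>\cdots$. The largest term of degree $N$ in
(\ref{permanent}) is $y_{11}\cdots y_{NN}$, and its coefficient is $1$. So a monomial
divisible by it is a combination of smaller monomials of the same degree and
monomials of higher degree. Since the degree is bounded, this rewriting
terminates. Hence $R$ is spanned by the monomials of degree at most $n(N-1)$ whose
support contains no $N$ cells which increase strictly in both coordinates.

Partition such a support according to the length of the longest strictly
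increasing sequence ending at a given cell. This gives at most $N-1$ sets, in each
of which the columns weakly decrease as the rows increase. Each of these sets
lies on a monotone lattice path from the upper right corner of the $n\times n$
square to the lower left one. There are at most $4^n$ such paths, and each has
fewer than $2n$ cells. Once $N-1$ paths are chosen, at most $2^{3n(N-1)}$ monomials
of degree at most $n(N-1)$ are supported on their union. Thus $R$ is generated by
at most $32^{\,n(N-1)}$ elements. This is less than $n!$ for $n=3\cdot32^{N-1}$, and
\ref{growth}(2) applies.
\end{proof}

\begin{rem}
It is not enough for every element of the augmentation ideal to be nilpotent. The
group algebra over $\F_p$ of an infinite $\F_p$-vector space has that property,
and no relation with a unit coefficient holds among the permutations of its
tensor powers. This is why we will need products of independent zero-cycles, and
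not only powers of a single one.
\end{rem}

\section{Triangles}

In this section the tensor category is the homotopy category of a stable
symmetric monoidal $\infty$-category whose tensor product is exact in each
variable. Over $\Q$, the following result is due to Mazza \cite{mazza} for derived
categories and for Voevodsky's motives, and we use his equivariant filtration of
tensor powers. The extra point over $\Z$ is that $\F_p[\Sigma_n]$ has nilpotent
ideals. Permanence properties of this kind are also proved in \cite{isf}.

\begin{prop}\label{triangle}
If two terms of a triangle $X\to Y\to Z\to X[1]$ are Schur-finite, so is the third.
\end{prop}

\begin{proof}
Shifts preserve Schur-finiteness by \ref{perm}, so we may assume that $X$ and $Z$
are Schur-finite. Put $J_n=J_n(X\oplus Z)$. Regard $X\to Y$ as a filtered object.
Its $n$-th tensor power is a $\Sigma_n$-equivariant filtration
$F_0\to\cdots\to F_n=Y^{\tens n}$ whose associated graded object is
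$(X\oplus Z)^{\tens n}$. An element of $J_n$ vanishes on each $F_i/F_{i-1}$, so its
action on $F_i$ factors through $F_{i-1}$. By induction on $i$, the ideal
$J_n^{\,i+1}$ annihilates $F_i$. Thus $J_n^{\,n+1}\subseteq J_n(Y)$.

It remains to find, for each maximal ideal $\mathfrak m$, an $n$ such that the
image $\bar J_n$ of $J_n$ in $(\Lambda/\mathfrak m)[\Sigma_n]$ is not nilpotent. This
is clear if $\Lambda=\Q$. Suppose that $\Lambda/\mathfrak m=\F_p$ and that every
$\bar J_n$ is nilpotent. Then $\bar J_n$ kills all simple modules. By \ref{perm} and
\ref{growth}(1), the simple $\F_p[\Sigma_n]$-modules have dimension at most $C^n$,
for some constant $C$.

Consider the partition $\bigl((p-1)s,(p-1)(s-1),\ldots,p-1\bigr)$ of
$n=(p-1)s(s+1)/2$. Its hook lengths are prime to $p$ and at most $ps$. The
corresponding representation therefore has defect zero, and remains simple
modulo $p$. Its dimension is at least $n!/(ps)^n\geq(s/11)^n$. For $s$ large this is
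a contradiction.
\end{proof}

\section{Zero-cycles on abelian varieties}

In this section $A$ is an abelian variety of dimension $g\geq1$ over an arbitrary
field $K$, and $I$ is the augmentation ideal of the group ring $\Z[A(K)]$. This
ring acts on the Chow groups, the $K$-groups and the cohomology of $A$ by
pushforward along the translations $t_x$. The subgroup $I^r\cdot[0]$ of $\CH_0(A)$
is generated by the Pontryagin products
\[ ([x_1]-[0])*\cdots*([x_r]-[0]),\qquad x_i\in A(K).\]
We want to show that it vanishes for some $r$ independent of $K$. The starting
point is a direct consequence of Mukai's duality.

\begin{lem}\label{ktheory}
The ideal $I^{g+1}$ annihilates $K_0(A)$. The group $I^{g+1}\cdot[0]$ is contained in
the kernel $T$ of $\CH_0(A)\to K_0(A)$, and $(g-1)!\,T=0$.
\end{lem}

\begin{proof}
The Fourier--Mukai transform \cite{mukai} is an isomorphism
$K_0(A)\cong K_0(\hat A)$ which turns $t_{x*}$ into multiplication by a line bundle
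$P_x$. Multiplication by $P_x-1$ lowers the filtration by dimension of support, so
a product of $g+1$ such operators is zero. This gives the first two assertions.
For the last, the total Chern class of the structure sheaf of a closed point $x$
is $1+(-1)^{g-1}(g-1)!\,[x]$, by \cite[15.3]{fulton}. So $c_g$ sends the class in
$K_0(A)$ of a zero-cycle $z$ to $\pm(g-1)!\,z$.
\end{proof}

To reach smaller primes we determine where $T$ comes from. We need the following
two results.

\begin{enumerate}
\item[(BL)] (Rost--Voevodsky, see \cite{voe}.) Let $X$ be smooth over a field in
which $p$ is invertible. Then
$H^i(X,\Z/p^s(j))\to H^i_{\text{\'et}}(X,\mu_{p^s}^{\tens j})$ is injective for
$i\leq j+1$.
\item[(M)] (Merkurjev \cite{mer}.) Let $X$ be smooth over a field, and let
$E_2^{a,-b}=H^a_{\mathrm{Zar}}(X,\mathcal K_b)\Rightarrow K_{b-a}(X)$ be the
Brown--Gersten--Quillen spectral sequence. For $m\geq2$, the image of a
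differential $d_m$ with target $E_m^{a,-a}$ is torsion, and its $p$-primary part
vanishes unless $p-1$ divides $m-1$.
\end{enumerate}

We also use the natural isomorphism
$H^{j-1}_{\mathrm{Zar}}(X,\mathcal K_j)\cong H^{2j-1}(X,\Z(j))$. Both sides are
computed by the last three terms of the Gersten complex.

\begin{lem}\label{lowweight}
If $p\neq\chr K$ and $1\leq j\leq3$, then $I^{g+6}$ annihilates
$H^{2j-1}(A,\Z(j))\tens\Z_{(p)}$.
\end{lem}

\begin{proof}
An element $a=\sum a_x x$ of $I^{g+1}$ acts through the correspondence
$\sum a_x\Gamma_{t_x}$. This correspondence is the image of $[A]\times(a\cdot[0])$
under the automorphism $(u,v)\mapsto(u,u+v)$ of $A\times A$, so it is torsion by
\ref{ktheory}. It therefore suffices to show that $I^5$ kills the $p$-primary
torsion of $H^{2j-1}(A,\Z(j))$.

The subgroup killed by $p^s$ is an equivariant quotient of
$H^{2j-2}(A,\Z/p^s(j))$. Since $j\leq3$ we have $2j-2\leq j+1$, so by (BL) this group
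embeds in $H^{2j-2}_{\text{\'et}}(A,\mu_{p^s}^{\tens j})$. The Hochschild--Serre
spectral sequence gives the latter an equivariant filtration with at most five
steps. Translations act trivially on the \'etale cohomology of $A$ over a separable
closure of $K$, hence on each graded piece.
\end{proof}

\begin{thm}\label{pontryagin}
Let $p$ be a prime. Assume that $p\geq g$, or that $p\geq g-2$ and $p\neq\chr K$.
Then $I^{4g+19}\cdot[0]=0$ in $\CH_0(A)\tens\Z_{(p)}$.
\end{thm}

\begin{proof}
The case $p\geq g$ follows from \ref{ktheory}, so consider the other one. In the
Brown--Gersten--Quillen spectral sequence of $A$ we have $E_2^{g,-g}=\CH_0(A)$, and
$E_\infty^{g,-g}$ is the image of this group in $K_0(A)$. Hence $T$ has a filtration
whose graded pieces are the images of the differentials
\[ d_m:E_m^{j-1,-j}\longrightarrow E_m^{g,-g},\qquad j=g-m+1,\quad 2\leq m\leq g.\]
Translations are automorphisms of $A$, so they act on the whole spectral sequence.

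By (M), the image of $d_m$ has no $p$-primary part unless $m\geq p$. In that case
$j\leq g-p+1\leq3$. So $T\tens\Z_{(p)}$ has at most three non-zero graded pieces, and
each is a subquotient of one of the groups in \ref{lowweight}. Therefore
$I^{3(g+6)}$ annihilates $T\tens\Z_{(p)}$. Since $I^{g+1}\cdot[0]\subseteq T$, the
result follows.
\end{proof}

There is a second way to use \ref{ktheory}, which works at every prime when the
origin is given by Chern classes. Call a function on $A(K)$ with values in an
abelian group \textbf{polynomial of degree at most $d$} if its linear extension
vanishes on $I^{d+1}$. Equivalently, all its differences of order $d+1$ vanish.
Degrees add under bilinear products.

\begin{prop}\label{chern}
If $[0]$ belongs to the subring of $\CH^*(A)$ generated by Chern classes, then
$I^{g^2+1}\cdot[0]=0$ in $\CH_0(A)$.
\end{prop}

\begin{proof}
Let $u=1+u_1+u_2+\cdots$ be a function from $A(K)$ to the multiplicative group
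$1+\CH^{>0}(A)$ which is polynomial of degree at most $d$. We claim that $u_j$ is
polynomial of degree at most $jd$ as a function to $\CH^j(A)$. This is clear if
$d=0$ or $j=0$, and we use induction on $d+j$. Fix $y$. The function
$w(x)=u(x+y)u(x)^{-1}$ has degree at most $d-1$, and
\[ u_j(x+y)-u_j(x)=\sum_{i<j}u_i(x)\,w_{j-i}(x).\]
The right side has degree at most $\max_{i<j}\bigl(id+(j-i)(d-1)\bigr)=jd-1$, which
proves the claim.

By \ref{ktheory}, the claim applies with $d=g$ to $u(x)=c(t_{x*}E)$, for every $E$ in
$K_0(A)$. By hypothesis, $[x]=t_{x*}[0]$ is a fixed homogeneous polynomial of
weight $g$ in classes $c_j(t_{x*}E)$. So $x\mapsto[x]$ has degree at most $g^2$.
\end{proof}

\begin{exam}\label{jacobian}
(Cf. Mattuck \cite{mattuck}.) Let $A$ be the Jacobian of a smooth projective
geometrically connected curve $C$ with a rational point $c$. Let $\mathcal L$ be a
Poincar\'e bundle on $C\times A$, let $q$ be the projection to $A$, and put $D=mc$
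with $m\geq 2g-1$. Consider the map of vector bundles
\[ E=q_*\mathcal L(D)\longrightarrow F=q_*\bigl(\mathcal L(D)|_{D\times A}\bigr),\]
of ranks $m-g+1$ and $m$. Its kernel at a line bundle $L$ is $H^0(C,L)$, so it fails
to be injective only at the origin. The degeneracy scheme is reduced, because its
tangent space is the annihilator of the image of
$H^0(\reg)\tens H^0(\omega)\to H^0(\omega)$. It has the expected codimension $g$. By
Porteous' formula \cite[14.4]{fulton} we get $[0]=c_g(F-E)$, so \ref{chern} applies.
\end{exam}

\section{Applications to Chow motives}

Let $k$ be any field. We write $M(X)$ for the covariant Chow motive of a smooth
projective variety $X$, with coefficients in $\Lambda$. If $A$ is an abelian
variety, its addition and its diagonal make $M(A)$ a commutative and cocommutative
bialgebra.

\begin{lem}\label{spread}
Let $A$ be an abelian variety of dimension $g$ over $k$, and let $K=k(A^r)$. If
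$I^r\cdot[0]=0$ in $\CH_0(A_K)\tens\Lambda$, then $\pi_{r(g+1)}=0$ on $M(A)$.
\end{lem}

\begin{proof}
The morphism $\pi_r$ is a class in $\CH^g(A^r\times A)\tens\Lambda$. Its restriction
to the generic fibre over $A^r$ is $([x_1]-[0])*\cdots*([x_r]-[0])$, where the $x_i$
are the coordinates of the generic point. By the localization sequence, $\pi_r$ is
represented by a cycle on $D\times A$, for some proper closed subset $D$ of $A^r$.

Now $\pi_{r(g+1)}$ is the composite of $\pi_r^{\tens(g+1)}$ with the addition
$A^{g+1}\to A$. So it is represented by a cycle on $D^{g+1}\times A$. This subset has
codimension at least $g+1$ in $A^{r(g+1)}\times A$, whereas the cycle has
codimension $g$. Hence the cycle is zero.
\end{proof}

The next lemma removes the need for rational points.

\begin{lem}\label{generic}
Let $X$ be smooth, projective and connected over $k$. If $M(X_{k(X)})$ is
Schur-finite, then so is $M(X)$.
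\end{lem}

\begin{proof}
Take $\rho\in J_n(M(X_{k(X)}))$ with coefficient $1$ at the identity. Let $\alpha$ be
the cycle class that $\rho$ defines on $Y=X^n\times X^n$. It vanishes over $k(X)$.
Since $X$ is regular, specialization \cite[20.3]{fulton} shows that it vanishes
over the residue field of every point of $X$.

We claim that $[X]\times\alpha^{\times j}$ is represented by a cycle on
$X\times Y^j$ lying over a closed subset of $X$ of codimension at least $j$. Indeed,
let $W\subseteq X\times Y^j$ be a subvariety with image $Z$ in $X$. The class
$[W]\times\alpha$ on $Z\times Y^{j+1}$ vanishes on the generic fibre over $Z$, since
$\alpha_{k(Z)}=0$. So it is represented by a cycle lying over a proper closed subset
of $Z$. The claim follows by induction.

For $j=\dim X+1$ we obtain $[X]\times\alpha^{\times j}=0$. Pushing forward along the
diagonal of $X$ shows that $\mathrm{id}\tens\rho^{\tens j}$ annihilates
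$M(X)^{\tens(nj+1)}$. The identity has coefficient $1$ in this relation.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an abelian variety of dimension $g$ over a field $k$, and let $X$ be a
torsor under $A$. Then $M(X)$ is Schur-finite in each of the following cases.
\begin{enumerate}
\item Every prime $p$ which is not invertible in $\Lambda$ satisfies either
$p\geq g$, or $p\geq g-2$ and $p\neq\chr k$.
\item The ring $\Lambda$ is arbitrary, and $A$ is the Jacobian of a smooth
projective geometrically connected curve with a rational point.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $g\geq1$. The hypotheses are stable under field extension, and
$X$ becomes isomorphic to $A$ over $k(X)$. By \ref{generic} we may assume that $X=A$.

In case (1), put $r=4g+19$. For every extension $K$ of $k$, the group
$I^r\cdot[0]\subseteq\CH_0(A_K)$ is torsion by \ref{ktheory}. By \ref{pontryagin} it
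has no $p$-primary part if $p$ is not invertible in $\Lambda$. So it vanishes in
$\CH_0(A_K)\tens\Lambda$. In case (2), the same holds with $r=g^2+1$, by \ref{chern}
and \ref{jacobian}. In both cases the bialgebra $M(A)$ is nilpotent by
\ref{spread}, and so it is Schur-finite by \ref{bialg}.
\end{proof}

\begin{cor}\label{small}
The integral Chow motive of a torsor under an abelian variety of dimension $g$ is
Schur-finite if $g\leq2$, if $g=3$ and $\chr k\neq2$, or if $g=4$ and
$\chr k\neq2,3$. If $g\geq5$ and $\chr k=0$, it is Schur-finite after inverting
$(g-3)!$.
\end{cor}

By \ref{perm}, the property passes to products and to direct factors of the
abelian varieties covered by \ref{main}.

\begin{cor}\label{curves}
The integral Chow motive of a smooth projective geometrically connected curve
over any field is Schur-finite.
\end{cor}

\begin{proof}
By \ref{generic} we may assume that the curve $C$ has a rational point $c$. Then
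$M(C)=\I\oplus M_1\oplus\Lef$, where $M_1$ is cut out by
$\Delta-c\times C-C\times c$. Let $J$ be the Jacobian. This projector is the
composite of the Abel--Jacobi map $M(C)\to M(J)$ with the correspondence
$M(J)\to M(C)$ given by the normalized Poincar\'e bundle. So $M_1$ is a summand of
$M(J)$. Now use \ref{main}(2) and \ref{perm}.
\end{proof}

\section{Applications to the category $\DM$}

Assume now that $k$ is algebraically closed and that its exponential
characteristic is invertible in $\Lambda$. Let $\DM=\DM_{gm}(k,\Lambda)$ be
Voevodsky's category of geometric motives. It receives a tensor functor from Chow
motives. By \ref{perm} and \ref{triangle}, its Schur-finite objects form a thick
subcategory which is stable under tensor products, duals and Tate twists.

\begin{cor}
The motive in $\DM$ of every curve, possibly open or singular, is Schur-finite.
\end{cor}

\begin{proof}
The Gysin and abstract blow-up triangles build this motive from Tate motives and
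motives of smooth projective curves. Apply \ref{curves}.
\end{proof}

\begin{cor}
Let $G$ be a smooth connected algebraic group whose largest abelian quotient $A$
satisfies one of the hypotheses of \ref{main}. Then $M(G)$ is Schur-finite in $\DM$.
In characteristic zero this holds with integral coefficients whenever
$\dim A\leq4$.
\end{cor}

\begin{proof}
Let $L$ be the largest smooth connected affine subgroup of $G$, and let $B$ be a
Borel subgroup of $L$. Then $G/B\cong A\times L/B$ (see \cite{brion}). The variety
$L/B$ is cellular, so $M(G/B)$ is Schur-finite by \ref{main} and \ref{perm}. The map
$G\to G/B$ is a tower of torsors under $\mathbb G_a$ and $\mathbb G_m$. A
$\mathbb G_a$-torsor does not change the motive. The motive of a
$\mathbb G_m$-torsor over $Y$ fits in a triangle with $M(Y)$ and $M(Y)(1)[2]$.
\end{proof}

\subsection{A Schur-finite motive which does not come from curves}

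With rational coefficients, the motive of an abelian variety is a summand of the
motive of a product of curves. The following example shows that \ref{small}
cannot be deduced from \ref{curves} in this way.

\begin{prop}
Let $A$ be a very general principally polarized complex abelian fourfold. Its
integral Chow motive is Schur-finite, but is not a direct summand of a finite sum
of motives of products of curves.
\end{prop}

\begin{proof}
The first assertion is a case of \ref{small}. Suppose that the second fails.
Integral correspondences act on Albanese varieties, so $A$ is a direct factor of a
product of Jacobians. Such a product satisfies the integral Hodge conjecture for
one-cycles, by Beckmann and de Gaay Fortman \cite{bg}, and hence so does $A$. But
Engel, de Gaay Fortman and Schreieder \cite{egs} proved that the class of every
curve on $A$ is an even multiple of the minimal class $\Theta^3/3!$. This is a
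contradiction.
\end{proof}

\begin{thebibliography}{HHL+24}

\bibitem[BGF23]{bg}
T.~Beckmann and O.~de Gaay Fortman, \emph{Integral Fourier transforms and the
integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math.
\textbf{159} (2023).

\bibitem[Blo76]{bloch}
S.~Bloch, \emph{Some elementary theorems about algebraic cycles on abelian
varieties}, Invent. Math. \textbf{37} (1976), 215--228.

\bibitem[Bri11]{brion}
M.~Brion, \emph{On the geometry of algebraic groups and homogeneous spaces},
J. Algebra \textbf{329} (2011), 52--71.

\bibitem[Del02]{del}
P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002),
227--248.

\bibitem[EGS25]{egs}
P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral
Hodge conjecture for abelian varieties}, preprint, 2025.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

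\bibitem[Gaz15]{gaz}
E.~Gazaki, \emph{On a filtration of $CH_0$ for an abelian variety}, Compos. Math.
\textbf{151} (2015), 435--460.

\bibitem[HHL+24]{six}
J.~Hasan, H.~Hassan, M.~Lin, M.~Manivel, L.~McBeath and B.~Moonen, \emph{Integral
aspects of Fourier duality for abelian varieties}, preprint, 2024.

\bibitem[Hys26]{hyslop}
L.~Hyslop, \emph{A nilpotence theorem for rational rigid 2-rings of moderate
growth}, arXiv:2605.24637.

\bibitem[ISF]{isf}
\emph{Integral Schur-finiteness and the Nerves-of-Steel Conjecture}, preprint,
arXiv:2612.47015.

\bibitem[Kah26]{kahn}
B.~Kahn, \emph{Divided powers on abelian varieties}, arXiv:2602.11135.

\bibitem[Kim05]{kim}
S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann.
\textbf{331} (2005), 173--201.

\bibitem[K\"un94]{kun}
K.~K\"unnemann, \emph{On the Chow motive of an abelian scheme}, in: Motives,
Proc. Sympos. Pure Math. \textbf{55}, Part 1, 1994, 189--205.

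\bibitem[Lat72]{lat}
V.~N. Latyshev, \emph{On Regev's theorem on identities in a tensor product of
PI-algebras}, Uspekhi Mat. Nauk \textbf{27} (1972), no.~4, 213--214.

\bibitem[Mat61]{mattuck}
A.~Mattuck, \emph{Symmetric products and Jacobians}, Amer. J. Math. \textbf{83}
(1961), 189--206.

\bibitem[Maz04]{mazza}
C.~Mazza, \emph{Schur functors and motives}, $K$-Theory \textbf{33} (2004), 89--106.

\bibitem[Mer10]{mer}
A.~Merkurjev, \emph{Adams operations and the Brown--Gersten--Quillen spectral
sequence}, in: Quadratic forms, linear algebraic groups, and cohomology,
Dev. Math. \textbf{18}, Springer, 2010, 305--313.

\bibitem[Muk81]{mukai}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Voe11]{voe}
V.~Voevodsky, \emph{On motivic cohomology with $\mathbf Z/l$-coefficients},
Ann. of Math. \textbf{174} (2011), 401--438.

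\end{thebibliography}

\end{document}
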